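\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\ssupp}{\mathrm{ssupp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A non-linear operator in Compton CT]{Sharp microlocal analysis of a non-linear operator in Compton CT, and uniqueness for point sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

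\begin{abstract}
We study the non-linear ray transform $\Rc$ of Compton Scattering Tomography introduced by Webber and Holman, whose weight depends on the density $f$ through a smoothing kernel $\varphi$. For any bounded $f$ with $\varphi*f\in H^\mu$, $\mu>1/2$, we show that $\Rc f$ and the linear Radon transform of $f$ have the same Sobolev wavefront sets at all orders below $\mu+1/2$. The correspondence between edges of $f$ and the strongest singularities of $\Rc f$ follows for all smooth boundaries and all kernels with Fourier decay of order $\lambda>0$. It was known for $\lambda>1$ under geometric restrictions. The new range is sharp: for the point source model $\varphi=\delta$, a whole boundary circle of a constant density can vanish from the $H^1$ singularities. For this model we find the effective weight which decides visibility, and we prove three injectivity theorems. They cover densities with smooth boundary under a non-resonance condition, all polygonal piecewise constant densities, and generic $C^1$ densities. None requires weak attenuation.
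\end{abstract}
\maketitle

\noindent\textbf{\textit{Keywords}} - microlocal analysis, Sobolev wavefront sets, non-smooth weights, Compton tomography

\section{Introduction}
In this paper, we determine how a non-linear Radon transform $\Rc$ from Compton Scattering Tomography (CST) propagates singularities, and we prove injectivity results for it. The transform integrates an electron density $f$ over lines. Its weight describes attenuation by $f$ itself, blurred by a kernel $\varphi$ which accounts for the size of the sources and detectors. Point sources and detectors correspond to $\varphi=\delta$.

Much of the CST literature neglects attenuation, which makes the problem linear, see for example \cite{norton,pal}. In \cite{RH}, attenuation is included, and the density is smoothed so that the theory of Fourier Integral Operators (FIO) can be used.

The transform $\Rc$ is due to Webber and Holman \cite{WH}. They consider $f=u\chi_\Omega$, with $u>0$ and $\partial\Omega$ smooth, and kernels with $|\hat\varphi(\xi)|\le C(1+|\xi|)^{-\lambda}$. Their central aim is the identity
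\begin{equation}\label{goal}
\{(s,\theta):\Rc f\text{ is not in }H^1\text{ near }(s,\theta)\}=\ssupp(R_wf),
\end{equation}
where $R_w$ is the linear weighted Radon transform. They prove it, one projection at a time, for $\lambda>1$ and away from lines of multiple or degenerate tangency \cite[Corollary 4.15]{WH}. They note that $\lambda>1/2$ suffices if the curvature of $\partial\Omega$ never vanishes. They recover $\partial\Omega$ when the exceptional lines are finite in number, and they recover $f$ when, in addition, $u$ is constant and $\varphi$ is a small disc kernel. They pose the problem of weakening the condition on $\varphi$, in particular to allow $\varphi=\delta$.

Our main result, Theorem \ref{main}, makes no structural assumption on the bounded density $f$. If $\varphi*f\in H^\mu$ with $\mu>1/2$, then the Sobolev wavefront sets of $\Rc f$ and $R_wf$ coincide at every order below $\mu+1/2$. This gives \eqref{goal}, and the recovery of $\Omega$, for every $\lambda>0$ and every smooth boundary. Theorem \ref{invisible} shows that \eqref{goal} is false for $\varphi=\delta$, even when $u$ and $w$ are constant. Thus $\lambda>0$ is the exact range.

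The failure has a physical cause. Matter added at a point scatters more photons, but it also absorbs photons which were scattered earlier on the same line. For $\varphi=\delta$ the two effects have the same order, and their balance is an effective weight $W$ which can vanish. In Theorems \ref{lipschitz} and \ref{edges} we show that $W$ decides which singularities are visible.

We then prove that the point source data determine $f$ in three settings, for every smooth positive $w$. Theorem \ref{U1} treats $f=u\chi_\Omega$ with $u$ real analytic, under a non-resonance condition. This condition holds below an explicit optical thickness, and for all but countably many multiples of any given density. Theorem \ref{U2} treats all polygonal piecewise constant densities. Theorem \ref{U3} shows that a Lipschitz density which is rough along one small piece of its outer boundary is determined among all Lipschitz densities with the same supporting domain. This is the generic case in $C^1$. We do not prove uniqueness for all densities, and the resonant case of Theorem \ref{U1} remains open. For general $w$, even $R_w$ need not be injective \cite{boman}.

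In \cite{PUW,WK,WH2}, singularities created by other non-linear tomographic models are studied for densities with smooth interfaces. We instead use symbol smoothing in the manner of \cite{bony,taylor2}, with an estimate for $R_w$ that needs little regularity of the weight. Non-smooth symbols are applied to X-ray transforms in \cite{IKL}. In \cite{HR}, singularities cast by the edges and corners of a piecewise constant attenuation are used in emission tomography, and our proof of Theorem \ref{U2} uses a related idea together with a corner computation from \cite{ILS}. Treating the two orientations of a line as a $2\times2$ system, as we do in Theorem \ref{U3}, is an idea from \cite{stefanov}.

Section \ref{defns} collects the background that we need, and section \ref{model} describes the model. In section \ref{micro}, we prove the main microlocal theorem. Section \ref{point} analyzes the singularities of the point source model, and section \ref{unique} contains the uniqueness theorems.

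\section{Definitions}\label{defns}
We write $\hat g(\xi)=\mathcal Fg(\xi)=\int e^{-ix\cdot\xi}g(x)\dd x$ and $\jb\xi=(1+|\xi|^2)^{1/2}$. The space $H^r$ is the usual $L^2$ Sobolev space. As in \cite{WH}, $\varphi\in H^{\lambda,\infty}$ means that $\jb\xi^\lambda\hat\varphi$ is bounded. In particular, $\delta\in H^{0,\infty}$.

\begin{definition}
A distribution $g$ is in $H^r$ at a non-zero covector $\zeta$ if $g=g'+g''$, where $g'\in H^r$ has compact support and $\zeta\notin\WF(g'')$. The set of covectors where this fails is $\WF_r(g)$. Its projection, $\ssupp_r(g)$, is the set of points near which $g$ is not in $H^r$.
\end{definition}

For real $g$, the set $\WF_r(g)$ is invariant under multiplication of covectors by non-zero real numbers. The class $S^m_{\rho,\delta}$ consists of the functions with $|\partial_y^\alpha\partial_\xi^\gamma p(y,\xi)|\le C_{\alpha,\gamma}\jb\xi^{m+\delta|\alpha|-\rho|\gamma|}$. For such $p$, compactly supported in $y$, we set
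\[
\mathrm{Op}(p)g=\mathcal F^{-1}\Big[\xi\mapsto\int e^{-iy\cdot\xi}p(y,\xi)g(y)\dd y\Big].
\]
We use the following standard results.

\begin{theorem}\label{standard}
\begin{enumerate}
\item \textup{\cite[Proposition 2.5.7]{hor71}} If $p\in S^m_{\rho,\delta}$ with $\rho>0$ and $\delta<1$, then $\WF(\mathrm{Op}(p)g)\subset\WF(g)$.
\item \textup{\cite{taylor1}} If also $\delta<\rho$, then $\mathrm{Op}(p)g$ is in $H^r$ at each covector where $g$ is in $H^{r+m}$. The converse holds where $p$ is elliptic. Here $p$ may be a square matrix.
\item \textup{\cite[section 25.3]{hor4}} Let $A$ be an elliptic FIO of order $m$ whose canonical relation is the graph of an injective canonical transformation. A compactly supported $g$ is in $H^{r+m}$ at a covector if and only if $Ag$ is in $H^r$ at the corresponding covector.
\item \textup{\cite[section 2.8]{BCD}} For $r>0$, $H^r_\loc\cap L^\infty_\loc$ is an algebra and is preserved by composition with smooth functions, with bounds on bounded sets.
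\end{enumerate}
\end{theorem}

\section{The scanning geometry and physical model}\label{model}
We use the model of \cite[section 3]{WH}. Let $B\subset\rr^2$ be the open unit disc. Fix $a,b>0$ and an opening angle $2\psi\in(0,\pi)$, so that the scattering angle is $\omega=\pi-2\psi$. For $\theta\in S^1$, let $\Theta=(\cos\theta,\sin\theta)$ and $\Phi'=(\sin\theta,-\cos\theta)$, and let $\Phi$ be $\Phi'$ rotated counterclockwise by $2\psi$. The vector $\Phi$ points to the source and $\Phi'$ points to the detector. Note that $\Phi\cdot\Theta=\sin2\psi>0$. We often use the coordinates $x=s\Theta+t\Phi'$.

Let $L(s,\theta)=\{x\cdot\Theta=s\}$. For a weight $V(x,\theta)$, the weighted Radon transform is $R_Vg(s,\theta)=\int_{L(s,\theta)}Vg\dd t$, and $R=R_1$. The divergent beam and V-line transforms are
\[
Dg(x,\Phi)=\int_0^\infty g(x+\tau\Phi)\dd\tau,\qquad \Vc g(x,\theta)=aDg(x,\Phi)+bDg(x,\Phi').
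\]
A \emph{density} is a bounded real function $f$ supported in $\overline B$. The kernel $\varphi$ is a compactly supported probability measure. The data are
\begin{equation}\label{data}
\Rc f=R_Ff,\qquad F=w\,e^{-\Vc(\varphi*f)}.
\end{equation}
Here $w(x,\theta)$ is smooth, is positive on $\overline B\times S^1$, and includes the constant physical factors. Its values outside $\overline B$ play no role, so we take $w=0$ for $|x|\ge2$.

A \emph{smooth domain} is an open set $\Omega\subset B$ with smooth boundary. It need not be connected. When we write $f=u\chi_\Omega$, the function $u$ is smooth and positive.

\section{Main microlocal theorem}\label{micro}
In this section, we turn \eqref{data} into a pseudodifferential equation with a non-smooth symbol, and we prove microlocal elliptic regularity for such equations.

\subsection{Reformulation of the model}
Let
\[
\zeta(x,\theta)=\big(x\cdot\Theta,\theta;\ \mathrm ds+(x\cdot\Phi')\,\mathrm d\theta\big)\in T^*(\rr\times S^1).
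\]
Every covector with non-zero $\mathrm ds$ component is a multiple of exactly one $\zeta(x,\theta)$. The canonical relation of $R$ (see \cite{quinto}) maps a symmetric conic set $\Lambda$ to
\[
\Cc(\Lambda)=\{\sigma\zeta(x,\theta):(x,\Theta)\in\Lambda,\ \sigma\ne0\}.
\]
For $G$ compactly supported on $\rr\times S^1$, define $QG$ by
\[
\widehat{QG}(\sigma\Theta)=\int e^{-i\sigma s}G(s,\theta)\dd s,\qquad\sigma>0.
\]
The kernel of $Q$ is $(2\pi)^{-2}\int_0^\infty e^{i\sigma(x\cdot\Theta-s)}\sigma\dd\sigma$. Hence $Q$ is an elliptic FIO of order $1/2$, associated with the injective map $(x,\sigma\Theta)\mapsto\sigma\zeta(x,\theta)$, $\sigma>0$. By Theorem \ref{standard},
\begin{equation}\label{Q}
G\in H^{r+1/2}\text{ at }\zeta(x,\theta)\iff QG\in H^r\text{ at }(x,\Theta).
\end{equation}
We set $P[V]=QR_V$. Then
\begin{equation}\label{P}
\widehat{P[V]g}(\xi)=\int e^{-iy\cdot\xi}\,V(y,\arg\xi)\,g(y)\dd y.
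\end{equation}

\subsection{Smoothing properties of $\Vc$}
Let $\|V\|_{X^\beta}=\sup_{s,\theta}\|V(s\Theta+t\Phi',\theta)\|_{H^\beta(\rr_t)}$.

\begin{definition}
A weight $V$ is \emph{admissible of order} $\mu>0$ if, for every $\chi\in C_c^\infty(\rr^2)$, the product $\chi V$ is H\"older continuous, belongs to $H^{\mu+1/2}(\rr^2\times S^1)$, and has finite $X^\beta$ norm for some $\beta>1/2$.
\end{definition}

Admissible weights of a given order are closed under products and smooth composition, by Theorem \ref{standard}. Every Lipschitz weight is admissible of order $1/2$.

\begin{lemma}\label{vline}
Let $H\in H^\mu(\rr^2)$ have compact support, with $\mu>1/2$. Then $DH(x,\Phi)$ and $DH(x,\Phi')$ are admissible of order $\mu$.
\end{lemma}
\begin{proof}
For $x$ in a bounded set, we may insert a cutoff $\chi_0(\tau)$ in the integral defining $DH$. The resulting operator has Fourier multiplier $m(\xi\cdot\Phi)$, where $m(y)=\int_0^\infty\chi_0(\tau)e^{i\tau y}\dd\tau$. Every derivative of $m$ is $O(\jb y^{-1})$. Therefore
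\[
|\partial_\theta^jm(\xi\cdot\Phi)|\le C\jb\xi^j\jb{\xi\cdot\Phi}^{-1},\qquad\int_0^{2\pi}\jb{\xi\cdot\Phi}^{-2}\dd\theta\le C\jb\xi^{-1}.
\]
So the operator maps $H^{j-1/2}(\rr^2)$ to $H^j(\rr^2\times S^1)$ for all integers $j\ge0$, and it maps $H^\mu$ to $H^{\mu+1/2}$ by interpolation.

Next, $\int_{|\xi|\sim N}\jb{\xi\cdot\Phi}^{-2}\dd\xi\le CN$. By Cauchy--Schwarz, the part of $H$ with frequencies $|\xi|\sim N$ contributes a function of size $O(N^{1/2-\mu})$, whose gradient in $(x,\theta)$ is $O(N^{3/2-\mu})$. Summing over dyadic $N$ gives H\"older continuity. Both arguments also apply to $\Phi'$.

Finally, $\partial_tDH(x,\Phi')=-H$, which is uniformly in $L^2$ on lines by the trace theorem. Since $\Phi$ is transversal to $L(s,\theta)$, Minkowski's inequality gives
\[
\|DH(s\Theta+t\Phi',\Phi)\|_{H^\mu(\rr_t)}\le\frac1{\sin2\psi}\int\|H(s'\Theta+t\Phi')\|_{H^\mu(\rr_t)}\dd s'\le C\|H\|_{H^\mu}.\qedhere
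\]
\end{proof}

\subsection{Radon transforms with non-smooth weights}
\begin{lemma}\label{bounds}
For $\beta>1/2$ we have
\begin{align}
\|R_Zg\|_{L^2}&\le C\|Z\|_{L^2}\|g\|_{L^\infty}&&\text{if }\operatorname{supp}g\subset\overline B,\label{b1}\\
\|R_Zg\|_{L^2}&\le C\|Z\|_{X^\beta}\|g\|_{H^{-1/2}}&&\text{if }g\in L^2(\rr^2).\label{b2}
\end{align}
\end{lemma}
\begin{proof}
The first bound is Cauchy--Schwarz on each line. For the second, duality on each line gives $|R_Zg(s,\theta)|\le\|Z\|_{X^\beta}\|g(s\Theta+t\Phi')\|_{H^{-\beta}(\rr_t)}$. The square of the last norm integrates over $(s,\theta)$ to a constant times
\[
\int|\hat g(\xi)|^2\int_0^{2\pi}\jb{\xi\cdot\Phi'}^{-2\beta}\dd\theta\dd\xi\le C\int|\hat g(\xi)|^2\jb\xi^{-1}\dd\xi.\qedhere
\]
\end{proof}

We state the next theorem for systems, as we will need this in section \ref{unique}.

\begin{theorem}\label{elliptic}
Let $k\in\{0,1\}$, and let $V_\alpha$, $|\alpha|=k$, be square matrices of admissible weights of order $\mu$. Let $f$ be a vector of densities, which are Lipschitz on $\rr^2$ if $k=1$. Set $Tf=\sum_{|\alpha|=k}P[V_\alpha]\partial^\alpha f$, and let $r<\mu$.
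\begin{enumerate}
\item If $f$ is in $H^{r+k}$ at $(x,\Theta)$, then $Tf$ is in $H^r$ there.
\item The converse holds if $\sum_{|\alpha|=k}V_\alpha(x,\theta)\Theta^\alpha$ is invertible.
\item If $V$ is admissible of order $\mu$ and $g$ is a density, then $R_Vg$ is in $H^{r+1/2}$ at every covector with zero $\mathrm ds$ component.
\end{enumerate}
\end{theorem}
\begin{proof}
We first decompose $P[V]g$, for one admissible weight $V$ and one density $g$. After multiplying by a cutoff equal to $1$ near $\overline B$, we may assume that $V$ has compact support. Fix $\epsilon\in(0,1/2)$ with
\begin{equation}\label{eps}
r+1/2<(1-\epsilon)(\mu+1/2).
\end{equation}

Let $\Psi\in C_c^\infty(\rr^3)$ have integral $1$, and let its moments of orders $1$ to $\lceil\mu+1/2\rceil$ vanish. For $M\ge1$, let $V_M$ be the convolution of $V$ with $M^3\Psi(M\,\cdot)$ in the variables $(s,t,\theta)$. The $V_M$ are supported in a fixed compact set. For some $\beta>1/2$ and $\eta>0$, they satisfy
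\begin{equation}\label{moll}
\begin{gathered}
|\partial_{x,\theta}^\gamma V_M|\le C_\gamma M^{|\gamma|},\qquad\|V-V_M\|_{L^2}\le CM^{-\mu-1/2},\\
\|V-V_M\|_{L^\infty}+\|V-V_M\|_{X^\beta}\le CM^{-4\eta}.
\end{gathered}
\end{equation}
The $L^\infty$ bound follows from H\"older continuity. For the $X^\beta$ bound, note that the $V_M$ are bounded in $X^{\beta'}$ for some $\beta'>1/2$, because this norm is invariant under translations in $(s,t,\theta)$. Take $1/2<\beta<\beta'$ and interpolate, on each line, with the $L^\infty$ bound.

Let $\vartheta_N(\xi)$, $N=2,4,8,\dots$, be the pieces of a dyadic partition of unity at high frequencies, and let $\Pi_N$ be the corresponding multipliers. By Plancherel's theorem,
\begin{equation}\label{planch}
\|\Pi_NQG\|_{L^2}\le CN^{1/2}\|G\|_{L^2}.
\end{equation}
Put $Z_N=V_{N^{1-\epsilon}}-V_{N^{1/4}}$ and
\[
p^\sharp=\sum_N\vartheta_N(\xi)V_{N^{1/4}}(y,\arg\xi),\qquad p^\flat=\sum_N\vartheta_N(\xi)Z_N(y,\arg\xi).
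\]
By \eqref{moll}, $p^\sharp\in S^0_{3/4,1/4}$ and $p^\flat\in S^0_{\epsilon,1-\epsilon}$. Moreover, $p^\sharp(y,\sigma\Theta)\to V(y,\theta)$ uniformly as $\sigma\to\infty$. By \eqref{P}, up to a smooth function,
\[
P[V]g-\mathrm{Op}(p^\sharp)g-\mathrm{Op}(p^\flat)g=\sum_N\Pi_NP[V-V_{N^{1-\epsilon}}]g.
\]
By \eqref{planch}, \eqref{b1} and \eqref{moll}, the $N$th term has $L^2$ norm $O(N^{1/2-(1-\epsilon)(\mu+1/2)})$. So the sum is in $H^r$ by \eqref{eps}.

We claim that $\mathrm{Op}(p^\flat)$ maps $H^q$ to $H^{q+\eta}$ for every real $q$. Let $v\in H^q$, and let $v_N$ be a smooth frequency projection of $v$ to $|\xi|\sim N$, equal to the identity on a dyadic neighborhood of $\operatorname{supp}\vartheta_N$. By \eqref{planch}, \eqref{b2} and \eqref{moll},
\[
\|\Pi_NP[Z_N]v_N\|_{L^2}\le CN^{1/2}N^{-\eta}\|v_N\|_{H^{-1/2}}\le CN^{-\eta}\|v_N\|_{L^2}.
\]
The Fourier transform of $Z_N$ in $y$ is $O((N^{1-\epsilon}/|\xi'|)^j)$ at $\xi'$, for every $j$. If $\xi\in\operatorname{supp}\vartheta_N$ and $\xi''$ is a frequency of $v-v_N$, then $|\xi-\xi''|\ge c(N+|\xi''|)$. Hence $\Pi_NP[Z_N](v-v_N)$ has norm $O(N^{-j})\|v\|_{H^q}$ for every $j$. Summing in $N$ proves the claim. Since $\mathrm{Op}(p^\flat)$ does not enlarge wavefront sets, it also gains $\eta$ derivatives at each covector separately.

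Applying this to each entry of each $V_\alpha$, we obtain
\[
Tf=T^\sharp f+T^\flat f\quad\text{modulo }H^r_\loc.
\]
Here $T^\sharp$ is a pseudodifferential operator of order $k$ and type $(3/4,1/4)$, and $T^\flat$ maps $H^{q+k}$ to $H^{q+\eta}$ at each covector. This proves (1). In (2) we may assume $x\in\overline B$, and then $T^\sharp$ is elliptic at $(x,\Theta)$. If $Tf$ is in $H^r$ and $f$ is in $H^{q+k}$ there, then $T^\sharp f$ is in $H^{\min(r,q+\eta)}$, and so $f$ is in $H^{\min(r,q+\eta)+k}$. Starting from $q=0$, we reach $q\geq r$ in finitely many steps.

For (3), let $(\sigma,n)\in\rr\times\mathbb Z$ be dual to $(s,\theta)$, and consider the region where $|n|\ge2|\sigma|$ and $|n|\sim N$. The Fourier transform of $R_{V_{N^{1-\epsilon}}}g$ is
\[
\iint e^{-i(\sigma x\cdot\Theta+n\theta)}V_{N^{1-\epsilon}}(x,\theta)g(x)\dd\theta\dd x.
\]
For $|x|\le1$, the $\theta$ derivative of the phase has size at least $|n|/2$. Integration by parts in $\theta$ shows that the integral is $O(N^{-j})$ for every $j$. The rest of $R_Vg$ has $L^2$ norm $O(N^{-(1-\epsilon)(\mu+1/2)})$ by \eqref{b1}. Now sum over $N$ and use \eqref{eps}.
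\end{proof}

\subsection{The singularities of $\Rc f$}
We can now prove our main theorem.

\begin{theorem}\label{main}
Let $f$ be any density, and suppose that $\varphi*f\in H^\mu(\rr^2)$ for some $\mu>1/2$. Then, for every $r<\mu$,
\[
\WF_{r+1/2}(\Rc f)=\Cc\big(\WF_r(f)\big)=\WF_{r+1/2}(R_wf).
\]
In particular, $\Rc f$ determines $\WF_r(f)$.
\end{theorem}
\begin{proof}
By Lemma \ref{vline}, the weight $F$ in \eqref{data} is admissible of order $\mu$. It is positive on $\overline B\times S^1$. By \eqref{Q} and Theorem \ref{elliptic} with $k=0$, $\Rc f$ is in $H^{r+1/2}$ at $\zeta(x,\theta)$ exactly when $f$ is in $H^r$ at $(x,\Theta)$. Part (3) of Theorem \ref{elliptic} covers the covectors which are not multiples of any $\zeta(x,\theta)$. The same proof applies with $w$ in place of $F$.
\end{proof}

\begin{corollary}\label{cor}
Let $\varphi\in H^{\lambda,\infty}$ with $\lambda>0$.
\begin{enumerate}
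\item The conclusion of Theorem \ref{main} holds for all densities and all $r<\lambda$ if $\lambda>1/2$. For any $\lambda>0$, it holds for all densities of bounded variation and all $r<\lambda+1/2$.
\item If $f=u\chi_\Omega$ for a smooth domain $\Omega$, then $\WF_q(\Rc f)=\WF(R_wf)$ for $1\le q<1+\lambda$. In particular, \eqref{goal} holds and $\Rc f$ determines $\Omega$.
\item If $\lambda>1/2$ and $f=u\chi_\Omega$ for an arbitrary measurable $\Omega\subset B$, then $\Rc f$ determines the essential boundary $\operatorname{supp}\nabla\chi_\Omega$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $f\in H^q$, then $\varphi*f\in H^{q+\lambda}$. Every density is in $H^0$. A density of bounded variation satisfies $\|f(\cdot+z)-f\|_{L^2}^2\le C|z|$, so it is in $H^q$ for all $q<1/2$. This proves (1).

An integer valued $H^{1/2}$ function on a disc is constant \cite[Appendix B]{BBM}. Hence $\ssupp_{1/2}(u\chi_\Omega)=\operatorname{supp}\nabla\chi_\Omega$, which proves (3). If $\Omega$ is smooth, then $\WF(f)$ is the conormal bundle of $\partial\Omega$, which has only two opposite directions over each point. So $\WF_r(f)=\WF(f)$ for all $r\ge1/2$, and (1) gives the identity in (2). The data thus determine $\partial\Omega$. Finally, a point off $\partial\Omega$ lies in $\Omega$ exactly when a transversal ray from it crosses $\partial\Omega$ an odd number of times.
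\end{proof}

\begin{remark}
Theorem \ref{main} does not extend to $r>\mu$. Let $\varphi$ be a point mass away from the origin, and let $f=f_0+f_1$. Here $f_0\ge0$ is a small smooth bump, and $f_1$ is a much narrower bounded radial bump which lies in $H^\mu$ and in no better Sobolev space. Place them so that an open family of lines crosses $f_0$, then crosses $\varphi*f_1$, and misses $f_1$, while the source rays from $f_0$ miss $\varphi*f_1$. On these lines $\Rc f=Ge^{-bR(\varphi*f_1)}$ with $G$ smooth and positive. So $\Rc f$ fails to be in $H^{r+1/2}$ there for $r>\mu$, although $R_wf$ is smooth.
\end{remark}

\section{The point source model}\label{point}
For the rest of the paper, $\varphi=\delta$.

\subsection{The effective weight}
Let
\[
U=e^{-aDf(x,\Phi)},\qquad I=wU,\qquad E=e^{-bDf(x,\Phi')},
\]
so that $F=IE$, $\partial_\Phi U=afU$ and $\partial_{\Phi'}E=bfE$. We define the \emph{effective weight} of $f$ by
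\begin{equation}\label{W}
W(x,\theta)=F(x,\theta)-b\int_0^\infty(fF)(x-\tau\Phi',\theta)\dd\tau.
\end{equation}

\begin{lemma}\label{diff}
Let $\tilde f$ be bounded with compact support, let $\tilde I$ be bounded, and let $\tilde E=e^{-bD\tilde f(x,\Phi')}$. On any line $L=L(s,\theta)$,
\begin{equation}\label{difference}
\int_L\tilde I\tilde f\tilde E\dd t-\Rc f(s,\theta)=\int_L(\tilde f-f)\frac{\tilde E}E\,W\dd t+\int_L(\tilde I-I)\tilde f\tilde E\dd t,
\end{equation}
and $\tilde E/E=1+O(\int_L|\tilde f-f|\dd t)$ on $L$.
\end{lemma}
\begin{proof}
Let $Y(t)=\int_{-\infty}^tfF\dd t'$ and $J=\tilde E/E$, so that $W=IE-bY$. We have $J'=b(\tilde f-f)J$ and $J(+\infty)=1$. Integrating $(JY)'$ over $L$ gives
\[
\Rc f(s,\theta)=\int_LIf\tilde E\dd t+b\int_L(\tilde f-f)JY\dd t.
\]
Subtracting this from $\int_L\tilde I\tilde f\tilde E\dd t$ gives \eqref{difference}.
\end{proof}

Let a subscript $\epsilon$ denote translation along the source direction, $f_\epsilon(x)=f(x+\epsilon\Phi)$. Then \eqref{difference} gives
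\begin{equation}\label{shift}
\Rc f(s+\epsilon\sin2\psi,\theta)-\Rc f(s,\theta)=\int_L(f_\epsilon-f)\frac{E_\epsilon}E\,W\dd t+\int_L(I_\epsilon-I)f_\epsilon E_\epsilon\dd t.
\end{equation}
The last integral is $O(\epsilon)$, because $\partial_\Phi I=afI+U\partial_\Phi w$ is bounded.

\begin{theorem}\label{lipschitz}
Let $f$ be a Lipschitz density. Then $U$, $E$ and $W$ are locally Lipschitz and belong to $H^{3/2}_\loc(\rr^2\times S^1)$. For every $q<1$,
\begin{equation}\label{para}
\sin2\psi\;Q\partial_s\Rc f-P[W\Phi]\cdot\nabla f\in H^q_\loc.
\end{equation}
If $r<2$ and $W(x,\theta)\ne0$, then $\zeta(x,\theta)\in\WF_{r+1/2}(\Rc f)$ if and only if $(x,\Theta)\in\WF_r(f)$.
\end{theorem}
\begin{proof}
The weights are clearly locally Lipschitz, and $U,E\in H^{3/2}_\loc$ by Lemma \ref{vline} with $\mu=1$. In the coordinates $(s,t,\theta)$, we have
\begin{equation}\label{Wt}
\partial_tW=E\,\partial_tI,
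\end{equation}
and $W=I=0$ for $t\le-2$. If $\partial$ is $\partial_s$ or $\partial_\theta$, an integration by parts gives
\[
\partial W=E\,\partial I+\int_{-\infty}^t(\partial E\,\partial_tI-\partial_tE\,\partial I)\dd t'.
\]
Every factor lies in the algebra $H^{1/2}_\loc\cap L^\infty_\loc$. Integration in $t$ from $-2$ preserves $L^2_\loc$ and $H^1_\loc$, and so preserves $H^{1/2}_\loc$. Thus $W\in H^{3/2}_\loc$, and $W$ is admissible of order $1$.

Dividing \eqref{shift} by $\epsilon$ and letting $\epsilon\to0$, we obtain
\[
\sin2\psi\;\partial_s\Rc f=R_W(\Phi\cdot\nabla f)+R_{aF}(f^2)+R_{UE\partial_\Phi w}f.
\]
Since $f,f^2\in H^1$, part (1) of Theorem \ref{elliptic} with $k=0$ gives \eqref{para}. The last claim follows from \eqref{Q} and Theorem \ref{elliptic} with $k=1$, because $\Phi\cdot\Theta\ne0$ and $\partial_s$ is elliptic at $\zeta(x,\theta)$.
\end{proof}

\subsection{Visibility of edges}
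Let $f=u\chi_\Omega$ for a smooth domain $\Omega$, and let $\Gamma=\partial\Omega$. Let $\Gamma^*=\ssupp(R_wf)$, which is the set of $(s,\theta)$ such that $L(s,\theta)$ is tangent to $\Gamma$. We call a point of $\Gamma$ \emph{curved} if the curvature there is not zero. We call $\theta$ \emph{regular} if each line parallel to $\Phi$ or $\Phi'$ is tangent to $\Gamma$ at no more than one point, and any such point is curved.

\begin{lemma}\label{regular}
Almost every $\theta$ is regular. For such $\theta$, the functions $W(\cdot,\theta)$ and $\Rc f(\cdot,\theta)$ are continuous. Also, for any two smooth boundaries and almost every $\theta$, a line $L(s,\theta)$ which is tangent to both touches them at the same curved point.
\end{lemma}
\begin{proof}
By Sard's theorem, the normals at points of zero curvature form a null set of directions. The curved points are covered by countably many arcs $x(\theta)$, parametrized by the normal angle. The support function $\varrho(\theta)=x(\theta)\cdot\Theta$ of such an arc satisfies $x(\theta)=\varrho\Theta-\varrho'\Phi'$. Two smooth functions have equal derivatives at each non-isolated point of the set where they agree. So, outside a countable set of $\theta$, two arcs with a common tangent line touch it at the same point. This proves the first and last claims. For regular $\theta$, the lines parallel to $\Phi$ or $\Phi'$ meet $\Gamma$ in finite sets, and continuity follows by dominated convergence.
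\end{proof}

\begin{definition}
The density $f=u\chi_\Omega$ is \emph{non-resonant} if, for almost every $\theta$, we have $W(x,\theta)\ne0$ at all points $x\in\Gamma$ with normal $\pm\Theta$.
\end{definition}

\begin{theorem}\label{edges}
Let $f=u\chi_\Omega$ for a smooth domain $\Omega$.
\begin{enumerate}
\item $\Rc f$ is Lipschitz near each point outside $\Gamma^*$.
\item Let $\theta$ be regular, and let $L(s_0,\theta)$ be tangent to $\Gamma$ at $x_0$, where the curvature is $\kappa$. As $s\to s_0$ from the side on which $L(s,\theta)$ cuts $\Gamma$ near $x_0$,
\[
|\Rc f(s,\theta)-\Rc f(s_0,\theta)|=\Big(\sqrt{8/|\kappa|}\;u(x_0)\,|W(x_0,\theta)|+o(1)\Big)|s-s_0|^{1/2}.
\]
\item If $f$ is non-resonant, then $\ssupp_1(\Rc f)=\Gamma^*$. That is, \eqref{goal} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), take $(s,\theta)$ and $(s',\theta')$ at distance $d$, both near a point outside $\Gamma^*$. Let $\mathcal M$ be the rigid motion which takes $s\Theta+t\Phi'$ to the corresponding point of $L(s',\theta')$. Apply Lemma \ref{diff} with $\tilde f=f\circ\mathcal M$ and $\tilde I=I(\mathcal M\,\cdot,\theta')$. By transversality, $\int_L|\tilde f-f|\dd t\le Cd$. The source rays from $L$ sweep out a half plane with constant Jacobian, so
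\[
\int_L|\tilde I-I|\dd t\le Cd+C\|\tilde f-f\|_{L^1(\rr^2)}\le Cd.
\]
Hence $|\Rc f(s',\theta')-\Rc f(s,\theta)|\le Cd$.

For (2), use \eqref{shift} on $L(s_0,\theta)$ with $\epsilon\sin2\psi=s-s_0$. The function $f_\epsilon-f$ equals $\pm u(x_0)+o(1)$ on an interval which shrinks to $x_0$ and has length $(\sqrt{8/|\kappa|}+o(1))|s-s_0|^{1/2}$. On the rest of the line its $L^1$ norm is $O(\epsilon)$. The claim follows from the continuity of $W$.

For (3), every tangent line of $\Gamma$ is a limit of tangent lines at curved points, since any straight piece of $\Gamma$ ends at a limit of curved points. Thus any open set meeting $\Gamma^*$ contains the tangents of a curved arc, and these fill an interval of angles. If $\Rc f$ were in $H^1$ on this open set, then almost every slice $\Rc f(\cdot,\theta)$ would be in $H^1$ there, and so would have increments $o(|s-s_0|^{1/2})$. This contradicts (2). The reverse inclusion is (1).
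\end{proof}

The next lemma shows that resonance is exceptional.

\begin{lemma}\label{nonres}
Let $f=u\chi_\Omega$ and $M=\sup Rf$. Let $w_-$ and $w_+$ be the minimum and maximum of $w$ on $\overline B\times S^1$.
\begin{enumerate}
\item If $w_-e^{-aM}>w_+(1-e^{-bM})$, then $W>0$ on $\overline B\times S^1$, and so $f$ is non-resonant. For constant $w$, the condition is $e^{-aM}+e^{-bM}>1$.
\item The density $nf$ is non-resonant for all but countably many $n>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $bfE=\partial_tE$ and $w_-e^{-aM}\le I\le w_+$ on $\overline B$, we have $W/E\ge w_-e^{-aM}-w_+(1-e^{-bM})$. This proves (1).

For (2), let $\mathcal N$ be the set of pairs $(x,\theta)$ with $x\in\Gamma$ and $\Theta$ normal to $\Gamma$ at $x$, equipped with arc length. For each such pair, the effective weight of $nf$ is an entire function of $n$. It is bounded by $Ce^{C|n|}$, and it is at least $w_-$ at $n=0$. By Jensen's formula, its number of zeros in $[0,T]$ is at most some $C_T$, uniformly on $\mathcal N$. If $\mathcal Z_n\subset\mathcal N$ is the zero set for the parameter $n$, it follows that $\sum_{n\in[0,T]}|\mathcal Z_n|\le C_T|\mathcal N|$. So $\mathcal Z_n$ is null for all but countably many $n$. A null subset of $\mathcal N$ projects to a null set of angles.
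\end{proof}

\subsection{An invisible edge}
We now show that Corollary \ref{cor} fails at $\lambda=0$, for all the scattering angles considered in \cite{WH}.

\begin{theorem}\label{invisible}
Let $w=1$ on $\overline B$, let $a,b>0$, and let $0<\omega\le\pi/2$. There are $n>0$ and $0<\rho'<\rho<1$ with the following property. If
\[
f=n\chi_\Omega,\qquad\Omega=\{|x|<\rho'\}\cup\{\rho<|x|<1\},
\]
then $\Rc f$ is in $H^1$ near every line tangent to the circle $|x|=\rho$, in both orientations. Hence \eqref{goal} is false for $\varphi=\delta$.
\end{theorem}
\begin{proof}
Let $l=\sqrt{1-\rho^2}$. Fix $\rho$ so close to $1$ that $\rho_1:=\rho\cos\omega+l\sin\omega<\rho$, and let $\rho'\in[0,\rho_1]$. By rotational symmetry, we may take $\theta=\pi/2$. Then $\Phi'=(1,0)$ and $\Phi=(-\cos\omega,\sin\omega)$, and the points of tangency are $(0,\pm\rho)$.

For $0\le\tau\le l$, let $d_\pm(\tau)=D\chi_\Omega((-\tau,\pm\rho),\Phi)$ and $\Delta_\pm(\tau)=d_\pm(0)-d_\pm(\tau)$. By \eqref{W}, the value of $W/F$ at $(0,\pm\rho)$ is
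\[
J_\pm=1-bn\int_0^le^{an\Delta_\pm(\tau)-bn\tau}\dd\tau.
\]
Put $p=\rho\cos\omega$, $q=\tau\sin\omega$, and
\[
G(y)=\sqrt{1-y^2},\qquad m(y)=\sqrt{\rho^2-y^2}-\sqrt{(\rho'^2-y^2)_+}.
\]
The ray from $(-\tau,\rho)$ lies on a line at distance $|p-q|$ from the origin, and it misses the open disc $|x|<\rho$. The ray from $(-\tau,-\rho)$ lies on a line at distance $p+q\le\rho_1$, and a length $2m(p+q)$ of it lies in the gap $\rho'<|x|<\rho$. Therefore
\begin{align*}
\Delta_+&=\tau\cos\omega+G(p)-G(p-q),\\
\Delta_--\Delta_+&=G(p-q)-G(p+q)+2m(p+q)-2m(p).
\end{align*}

We have $\Delta_+'(0)=\cos\omega\,(1-\rho\sin\omega/G(p))\ge0$ and $\Delta_+''\ge\sin^2\omega$. So $\Delta_+\ge\frac12\tau^2\sin^2\omega$, and
\[
J_+\le e^{-bnl}-\tfrac12abn^2\sin^2\omega\int_0^l\tau^2e^{-bn\tau}\dd\tau.
\]
This is negative for large $n$, while $J_+=1$ at $n=0$. Fix $n>0$ with $J_+=0$. This choice does not depend on $\rho'$.

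If $\rho'=\rho_1$, then $m$ is strictly increasing on $[0,\rho_1]$, and $G(p-q)\ge G(p+q)$. So $\Delta_->\Delta_+$ for $\tau>0$, and $J_-<0$. If $\rho'=0$, then $m'<G'$ on $(0,\rho)$. By the concavity of $G$,
\[
\Delta_--\Delta_+<G(p-q)+G(p+q)-2G(p)<0
\]
for $\tau>0$, and $J_->0$. By continuity, $J_-=0$ for some $\rho'\in(0,\rho_1)$. With these parameters, $W=0$ at both points of tangency.

Since $f$ is a linear combination of characteristic functions of discs, $W$ is H\"older continuous in $x$ with exponent $1/2$. Let $d=\big||s|-\rho\big|>0$ be small. The line $L(s,\theta)$ misses the inner disc and crosses the outer circle uniformly transversally. If it meets the circle $|x|=\rho$, it does so at an angle of at least $cd^{1/2}$, and within $O(d^{1/2})$ of a point of tangency. At those crossings $W=O(d^{1/4})$. By \eqref{shift},
\[
|\partial_s\Rc f|\le C+Cd^{-1/2}d^{1/4},
\]
which is square integrable. As $\Rc f$ is continuous and independent of $\theta$, it is in $H^1$ near $|s|=\rho$.
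\end{proof}

\section{Uniqueness results for point sources}\label{unique}
Throughout this section, $\varphi=\delta$ and $a$, $b$, $\psi$ and $w$ are arbitrary. We consider two densities with $\Rc f_1=\Rc f_2$, and we write $h=f_1-f_2$. A subscript $i$ marks a quantity associated with $f_i$.

\subsection{Densities with smooth boundary}
\begin{theorem}\label{U1}
Let $f_i=u_i\chi_{\Omega_i}$ be non-resonant, where the $\Omega_i$ are smooth domains. If $\Rc f_1=\Rc f_2$, then $\Omega_1=\Omega_2$. If in addition each $u_i$ is real analytic near $\overline{\Omega_i}$, for instance constant, then $f_1=f_2$.
\end{theorem}
\begin{proof}
By Theorem \ref{edges}, $\Gamma_1^*=\Gamma_2^*$. By Lemma \ref{regular}, a dense subset of each curved arc of $\Gamma_1$ lies in $\Gamma_2$, and so the whole arc does. By symmetry, $\Gamma_1$ and $\Gamma_2$ have the same set $S$ of curved points.

Each component $\ell$ of $\Gamma_1\setminus\overline S$ is an open straight segment. At an endpoint $z\in\overline S$, the two curves have the same tangent line, and near $z$ both are graphs over it. On the side of $\ell$, the graph $\Gamma_2$ has no curved points near $z$, since these would belong to $\Gamma_1$. So $\Gamma_2$ contains an initial piece of $\ell$. The straight piece of $\Gamma_2$ which contains it can end only at points of $\overline S$, and so it contains $\ell$. Thus $\Gamma_1\subset\Gamma_2$. By symmetry $\Gamma_1=\Gamma_2$, and hence $\Omega_1=\Omega_2$.

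Now let the $u_i$ be analytic, and suppose that $h\ne0$. Let $\Omega'$ be the union of the components of $\Omega_1$ on which $h\not\equiv0$. For $\theta$ near a regular angle, $x\cdot\Theta$ attains its maximum over $\overline{\Omega'}$ at a single curved point $x(\theta)$, and these points form an open arc. The function $u_1-u_2$ vanishes to finite order at each point of this arc. The least such order is attained on an open sub-arc. Near the sub-arc, $u_1-u_2$ is a power of the signed distance to $\Gamma_1$ times a non-vanishing continuous function.

Choose a regular $\theta$ with $x_0=x(\theta)$ on the sub-arc and $W_1(x_0,\theta)\ne0$. Let $s_0=x_0\cdot\Theta$ and $A_\epsilon=\{x\cdot\Theta>s_0-\epsilon\}$. For small $\epsilon$, $h$ has one sign in $A_\epsilon$ and is not zero there, and $A_\epsilon\cap\operatorname{supp}h$ shrinks to $x_0$. The source rays from $A_\epsilon$ stay in $A_\epsilon$, so $\int_L|I_2-I_1|\dd t\le C\int_{A_\epsilon}|h|$ for each line $L\subset A_\epsilon$. Apply Lemma \ref{diff} to $f_1$ and $f_2$, and integrate over $s_0-\epsilon<s<s_0$. This gives
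\[
0=\big(W_1(x_0,\theta)+o(1)\big)\int_{A_\epsilon}h+O(\epsilon)\int_{A_\epsilon}|h|,
\]
which is impossible for small $\epsilon$.
\end{proof}

\subsection{Polygonal densities}
A density is \emph{polygonal} if it is a finite linear combination of characteristic functions of polygons. Pixel images are examples. For these densities no condition on $W$ is needed, because the shadow of a corner can be seen on an edge even when $W$ vanishes at the corner.

\begin{theorem}\label{U2}
The transform $\Rc$ is injective on polygonal densities.
\end{theorem}
\begin{proof}
Let $\mathcal L$ be a finite set of lines outside which $f_1$ and $f_2$ are locally constant. We call the intersections of these lines vertices. Suppose that $h\ne0$, and let $x_0$ be a corner of the convex hull $K$ of $\operatorname{supp}h$. Choose an open interval of lines through $x_0$ which meet $K$ only at $x_0$, contain no other vertex, and are parallel to no member of $\mathcal L$. We call them \emph{outer lines}. They all cross the same cells of $\mathcal L$.

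For an outer line $\ell$, the integral of $h$ over the parallel line at a small distance $\epsilon$ towards $K$ equals $\gamma(\ell)\epsilon$. We compute $\gamma$ as in \cite[section 3]{ILS}. Take Cartesian coordinates $(y_1,y_2)$ centered at $x_0$, with $K\setminus\{x_0\}\subset\{y_2>0\}$. Near $x_0$, $h$ is a compactly supported step function of $y_1/y_2$. It has non-zero jumps $c_j$ at two or more distinct points $m_j$. For $\ell=\{y_2+\alpha y_1=0\}$,
\[
\gamma(\ell)=-(1+\alpha^2)\sum_j\frac{c_jm_j}{1+\alpha m_j}.
\]
This rational function is not identically zero, since some $m_j\ne0$ produces a pole. So $\gamma\ne0$ on all but finitely many outer lines.

Suppose first that $f_1$, and hence $f_2$, vanishes almost everywhere on the outer lines. Take an outer line $L(s_0,\theta)$, with $K\subset\{x\cdot\Theta\le s_0\}$ and with $\Phi$ parallel to no member of $\mathcal L$. On $L(s_0-\epsilon,\theta)$, both densities are supported within $O(\epsilon)$ of $x_0$. Also $I_1(x_0,\theta)=I_2(x_0,\theta)$, because the source ray from $x_0$ leaves $K$. Hence
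\[
0=(\Rc f_1-\Rc f_2)(s_0-\epsilon,\theta)=\big(I_1(x_0,\theta)\gamma+o(1)\big)\epsilon.
\]
So $\gamma=0$ on all but finitely many outer lines, a contradiction.

Otherwise, the outer lines cross some $\ell_0\in\mathcal L$ at a point $y\ne x_0$ where $f_1$ has a non-zero jump. As $y\notin K$, $f_2$ has the same jump. We now choose $\theta$ so that $\Phi$ points from $y$ to $x_0$. Thus $\theta$ ranges over an interval, and $y=y(\theta)$.

Consider a vertex $z$ and a line $\ell=\{x\cdot\nu=c\}\in\mathcal L$. The line through $z$ parallel to $\Phi$ meets $\ell$ at a point with
\[
s=z\cdot\Theta-\frac{(z\cdot\nu-c)\sin2\psi}{\Phi\cdot\nu}.
\]
For $(z,\ell)=(x_0,\ell_0)$, call this function $s_0(\theta)$. It has poles, since $x_0\notin\ell_0$. Its poles and residues determine the second term, and then the first term determines $z$. So no other pair $(z,\ell)$ gives the same function of $\theta$.

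Cut the plane along $\mathcal L$, and along the lines through the vertices parallel to $\Phi$. For all but finitely many $\theta$, the cuts are transversal to $L(s_0,\theta)$, and $y$ is the only point in a thin strip about this line where two cuts cross. On each piece of the strip, $f_i$ is constant and $\Vc f_i$ is affine. Thus the part of $\Rc f_i(\cdot,\theta)$ which comes from outside a neighborhood of $y$ is smooth near $s_0$.

Let $p$ be the signed distance to the line through $y$ and $x_0$. Near $y$,
\[
Df_i(x,\Phi)=A_i(x)+\gamma_ip_+,
\]
where $A_i$ is continuous and is affine on each side of $\ell_0$. The $\gamma_i$ are rational functions of $e^{i\theta}$, and $\gamma_1-\gamma_2=\gamma$. So near $y$ we can write $f_iF_i=G_i(1+p_+k_i(p))$. Here $k_i$ is smooth with $k_i(0)=-a\gamma_i$, and $G_i$ has smooth extensions $G_i^\pm$ from the two sides of $\ell_0$. The value of $G_i^+-G_i^-$ at $y$ is $F_i(y,\theta)$ times the jump of $f_i$.

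When we integrate over $L(s,\theta)$, all terms are smooth in $s$ except one. This is the integral of $pk_i(G_i^+-G_i^-)$ between $\{p=0\}$ and $\ell_0$, which occurs only for $s$ on one side of $s_0$. It equals
\[
c_0\gamma_iF_i(y,\theta)(s-s_0)^2+O(|s-s_0|^3),
\]
where $c_0\ne0$, and neither $c_0$ nor the side depends on $i$. The jumps of $\partial_s^2\Rc f_1$ and $\partial_s^2\Rc f_2$ at $s_0$ agree, so $\gamma_1F_1(y,\theta)=\gamma_2F_2(y,\theta)$. Since $Dh(y,\Phi)=0$, this reads
\[
\gamma_2=\gamma_1e^{-bZ},\qquad Z(\theta)=Dh(y(\theta),\Phi').
\]

On a subinterval, $Z$ is a fixed linear combination of the functions $(c-y(\theta)\cdot\nu)/(\Phi'\cdot\nu)$. The rational expression for $y(\theta)$ is unchanged by $\theta\mapsto\theta+\pi$. So $Z$ extends to a rational function of $e^{i\theta}$ with $Z(\theta+\pi)=-Z(\theta)$. If $\gamma_1\equiv0$, then $\gamma_2\equiv0$. If not, then $e^{-bZ}$ is rational, so $Z$ has no pole on the Riemann sphere. Then $Z$ is constant, and hence zero. In both cases $\gamma\equiv0$ on the subinterval, a contradiction.
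\end{proof}

\subsection{Generic densities}
In our last theorem the unknown is an arbitrary Lipschitz function. Roughness in one small patch at the boundary lets us recover transmission data through that patch.

\begin{theorem}\label{U3}
Let $K\subset\overline B$ be a compact, strictly convex set with smooth boundary. Let $f_1,f_2$ be Lipschitz densities supported in $K$. Let $\mathcal U$ be an open set which meets $\partial K$, and let $O=\mathcal U\cap\operatorname{int}K$. Suppose that, for some $r<3/2$,
\begin{equation}\label{rough}
O\times(\rr^2\setminus0)\subset\WF_r(f_1).
\end{equation}
If $\Rc f_1=\Rc f_2$, then $f_1=f_2$.
\end{theorem}
\begin{proof}
For a weight $V$, write $V^+=V$ and $V^-(x,\theta)=V(x,\theta+\pi)$. By \eqref{para},
\begin{equation}\label{row}
P[W_1\Phi]\cdot\nabla f_1-P[W_2\Phi]\cdot\nabla f_2\in H^{1/2}_\loc.
\end{equation}
For real $V$ and $g$, \eqref{P} shows that $\overline{P[V]g}=P[V^-]g$. So the complex conjugate of \eqref{row} is the same equation with $W_i^-$ in place of $W_i$. The two equations form a system for $(f_1,f_2)$. If its symbol were invertible at a point over $O$, then Theorem \ref{elliptic} with $k=1$ and $\mu=1/2$ would contradict \eqref{rough}. Hence
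\begin{equation}\label{det}
W_1^+W_2^--W_2^+W_1^-=0\quad\text{on }O\times S^1.
\end{equation}

We next differentiate \eqref{det}. Let $\mathcal A=H^{1/2}_\loc\cap L^\infty_\loc$, in the variables $(x,\theta)$. By Theorem \ref{lipschitz}, this algebra contains $f_i$, the weights $U_i,E_i,W_i$, and the first derivatives of these weights. By \eqref{Wt},
\[
\partial_\Phi\partial_{\Phi'}W_i=\partial_\Phi E_i\,\partial_{\Phi'}I_i+E_i\,\partial_{\Phi'}(af_iI_i+U_i\partial_\Phi w)=aF_i\,\partial_{\Phi'}f_i\quad\text{modulo }\mathcal A.
\]
Replacing $\theta$ by $\theta+\pi$ reverses both $\Phi$ and $\Phi'$. So $\partial_\Phi\partial_{\Phi'}W_i^-=-aF_i^-\partial_{\Phi'}f_i$ modulo $\mathcal A$. Applying $\partial_\Phi\partial_{\Phi'}$ to \eqref{det} therefore gives
\begin{equation}\label{second}
c_1\partial_{\Phi'}f_1-c_2\partial_{\Phi'}f_2\in H^{1/2}_\loc(O\times S^1),
\end{equation}
with the Lipschitz coefficients
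\[
c_1=F_1^+W_2^-+F_1^-W_2^+,\qquad c_2=F_2^+W_1^-+F_2^-W_1^+.
\]

For almost every fixed $\theta_1$, the function in \eqref{second} at $\theta=\theta_1$ is in $H^{1/2}_\loc(O)$. This is an equation of the type in Theorem \ref{elliptic}, because $P[V]g=Vg$ when $V$ depends only on $x$. Together with \eqref{row} it forms a second system. The determinant of its symbol at $(x,\Theta)$ is a non-zero constant times
\[
\big(\Phi'(\theta_1)\cdot\Theta\big)\big(c_1(x,\theta_1)W_2(x,\theta)-c_2(x,\theta_1)W_1(x,\theta)\big).
\]
As before, this must vanish for $x\in O$. By continuity,
\begin{equation}\label{ratio}
c_1(x,\theta_1)W_2(x,\theta)=c_2(x,\theta_1)W_1(x,\theta)\quad\text{for all }x\in\overline O\text{ and all }\theta,\theta_1.
\end{equation}

Let $x_0\in\mathcal U\cap\partial K$, and let $\theta_1$ be the angle of the normal at $x_0$. Both densities vanish on the tangent line, so $W_i^\pm=F_i^\pm$ at $(x_0,\theta_1)$. There we have $c_1=c_2=F_1^+F_2^-+F_1^-F_2^+>0$. By \eqref{ratio}, $W_1(x_0,\theta)=W_2(x_0,\theta)$ for every $\theta$.

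One of the two rays from $x_0$ in the directions $\pm\Phi'$ misses the interior of $K$. Accordingly, by \eqref{W}, either $W_i(x_0,\theta)=F_i(x_0,\theta)$ for both $i$, or $W_i(x_0,\theta)=F_i(x_0,\theta)-b\Rc f_i(x_0\cdot\Theta,\theta)$ for both $i$. In either case $F_1(x_0,\theta)=F_2(x_0,\theta)$, that is,
\[
aDh(x_0,\Phi)=-bDh(x_0,\Phi')\quad\text{for every }\theta.
\]
Each use of this identity turns the direction by $2\psi<\pi$. After finitely many steps we reach an outward direction, where $Dh(x_0,\cdot)$ vanishes. (A similar iteration appears in \cite{WH2}.) So $Dh(x_0,\cdot)\equiv0$, and $Rh$ vanishes on all lines which meet $\mathcal U\cap\partial K$. By \cite[Corollary 1.4]{IM}, a distribution supported in a smooth, bounded, strictly convex set is zero if its X-ray transform vanishes on all lines through a non-empty open part of the boundary. Hence $h=0$.
\end{proof}

\begin{corollary}
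Let $\mathcal X$ be the set of non-negative $C^1$ functions on $\rr^2$ supported in $\overline B$, with the $C^1$ metric. There is a residual set of $f\in\mathcal X$ for which $\Rc f$ determines $f$ among all Lipschitz densities. This set can be chosen independently of $a$, $b$, $\psi$ and $w$.
\end{corollary}
\begin{proof}
For a real $\chi\in C_c^\infty(B)\setminus\{0\}$, an open cone $\Lambda$ and an integer $m$, consider the set of $f\in\mathcal X$ with
\[
\int_\Lambda|\widehat{\chi f}(\xi)|^2\jb\xi^{5/2}\dd\xi\le m.
\]
It is closed by Fatou's lemma. It has empty interior: for a unit vector $\xi_0\in\Lambda$, adding $\epsilon N^{-1}\chi^2(1+\cos(Nx\cdot\xi_0))$ moves $f$ by $O(\epsilon)$ in $\mathcal X$, and makes the integral tend to infinity with $N$. Countably many of these sets cover all $f$ which are in $H^{5/4}$ at some covector over $B$. Every other $f$ satisfies \eqref{rough} with $K=\overline B$, $O=B$ and $r=5/4$.
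\end{proof}

\section{Conclusion}
We have shown that $\Rc$ propagates Sobolev singularities exactly as the linear Radon transform does, up to the order set by the regularity of $\varphi*f$. The correspondence \eqref{goal} holds for every smooth boundary and every $\varphi\in H^{\lambda,\infty}$ with $\lambda>0$, and it fails for $\varphi=\delta$. For point sources, visibility is governed by the effective weight \eqref{W}. The point source data determine non-resonant densities with smooth boundary and analytic values, all polygonal densities, and generic $C^1$ densities, each within the class stated in its theorem.

Two questions about point sources are left open. We do not know whether Theorem \ref{U1} holds for resonant densities such as the one in Theorem \ref{invisible}. We also do not know whether $\Rc$ is injective on all smooth non-negative densities when $w$ is constant.

\begin{thebibliography}{99}

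\bibitem{BCD} H.~Bahouri, J.-Y. Chemin, and R.~Danchin. {\em Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{boman} J.~Boman. An example of non-uniqueness for a generalized Radon transform. {\em J. Anal. Math.}, 61:395--401, 1993.

\bibitem{bony} J.-M. Bony. Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. {\em Ann. Sci. \'Ecole Norm. Sup.}, 14:209--246, 1981.

\bibitem{BBM} J.~Bourgain, H.~Brezis, and P.~Mironescu. Lifting in Sobolev spaces. {\em J. Anal. Math.}, 80:37--86, 2000.

\bibitem{HR} S.~Holman and P.~Richardson. Emission tomography with a multi-bang assumption on attenuation. arXiv:2001.04190, 2020.

\bibitem{hor71} L.~H\"ormander. Fourier integral operators. I. {\em Acta Math.}, 127:79--183, 1971.

\bibitem{hor4} L.~H\"ormander. {\em The Analysis of Linear Partial Differential Operators IV}. Springer, 2009.

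\bibitem{IKL} J.~Ilmavirta, A.~Kykk\"anen, and K.~Lam. Microlocal analysis of the X-ray transform in non-smooth geometry. arXiv:2309.12702, 2023.

\bibitem{ILS} J.~Ilmavirta, J.~Lehtonen, and M.~Salo. Geodesic X-ray tomography for piecewise constant functions on nontrapping manifolds. arXiv:1702.07622, 2017.

\bibitem{IM} J.~Ilmavirta and K.~M\"onkk\"onen. Unique continuation of the normal operator of the X-ray transform and applications in geophysics. {\em Inverse Problems}, 36:045014, 2020.

\bibitem{norton} S.~J. Norton. Compton scattering tomography. {\em J. Appl. Phys.}, 76(4):2007--2015, 1994.

\bibitem{PUW} B.~Palacios, G.~Uhlmann, and Y.~Wang. Quantitative analysis of metal artifacts in X-ray tomography. {\em SIAM J. Math. Anal.}, 50:4914--4936, 2018.

\bibitem{pal} V.~P. Palamodov. An analytic reconstruction for the Compton scattering tomography in a plane. {\em Inverse Problems}, 27(12):125004, 2011.

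\bibitem{quinto} E.~T. Quinto. Singularities of the X-ray transform and limited data tomography in $\rr^2$ and $\rr^3$. {\em SIAM J. Math. Anal.}, 24:1215--1225, 1993.

\bibitem{RH} G.~Rigaud and B.~N. Hahn. 3D Compton scattering imaging and contour reconstruction for a class of Radon transforms. {\em Inverse Problems}, 34(7):075004, 2018.

\bibitem{stefanov} P.~Stefanov. The identification problem for the attenuated X-ray transform. {\em Amer. J. Math.}, 136:1215--1247, 2014.

\bibitem{taylor1} M.~E. Taylor. {\em Pseudodifferential Operators}. Princeton University Press, 1981.

\bibitem{taylor2} M.~E. Taylor. {\em Pseudodifferential Operators and Nonlinear PDE}. Birkh\"auser, 1991.

\bibitem{WH} J.~W. Webber and S.~Holman. Microlocal analysis of non-linear operators arising in Compton CT. arXiv:2507.19791, 2025.

\bibitem{WH2} J.~W. Webber and S.~Holman. Microlocal analysis of a non-linear cone transform and applications to Compton camera imaging. arXiv:2608.03909, 2026.

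\bibitem{WK} J.~W. Webber and A.~Katsevich. Microlocal analysis of non-linear artifacts in cone beam CT. arXiv:2608.19233, 2026.

\end{thebibliography}
\end{document}
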